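\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\naturals}{\mathbb{N}}
\newcommand{\kac}{k_{\rm AC}}
\newcommand{\kdc}{k_{\rm DC}}
\newcommand{\kav}{k_{\rm AV}}
\newcommand{\kdv}{k_{\rm DV}}
\newcommand{\kbv}{k_{\rm BV}}
\newcommand{\best}{\mathrm{best}}

\title{Planning Multimode Control Attacks by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faliszewski, Hemaspaandra, and Hemaspaandra proved that, in plurality,
Condorcet, approval, and Copeland elections, the easy ways of adding,
deleting, and bribing remain easy when an attacker uses them together.
Their proof supplies a separate greedy procedure for each system. In
this paper we give a simpler proof of the full theorem. A single
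counting inequality decides all the cases that involve voters: It is
the criterion for making a candidate win under plurality, and its
one-rival case is the criterion for making a candidate lose under
plurality, Condorcet, and approval. The Copeland case is a sum of
largest terms. We also give short proofs of the two companion results,
on maximin and on fixed-parameter tractability, the latter without
Lenstra's algorithm.
\end{abstract}

\section{Introduction}\label{sec:intro}

Someone who wishes to change the result of an election may recruit
voters, keep voters at home, pay voters, or alter the slate of
candidates. Faliszewski, Hemaspaandra, and Hemaspaandra~\cite{FHH10}
introduced \emph{multiprong} (or \emph{multimode}) control, in which
several of these actions are available at once, each with its own
budget. Their central result, Theorem~\ref{thm:main} below, is that for
four standard election systems the actions that are easy to plan
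separately are also easy to plan jointly.

The original proof describes four greedy procedures: one each for
constructive plurality control and for destructive Condorcet, approval,
and Copeland control. It omits the destructive plurality case, and it
leaves to the reader the argument that the three voter procedures spend
their budgets optimally. That argument is where the prongs interact,
since deletion and bribery compete for the same voters.

Our proof does not analyze a greedy process. The budgets impose an
evident ceiling $t$ on the number of votes the attacker's candidate can
get. Any votes that keep a rival from falling below this ceiling must
be deleted or bought, so there can be at most $\kdv+\kbv$ of them. This
necessary condition turns out to be sufficient (Lemma~\ref{lem:count}).
Moreover, the three destructive problems on voters are the same problem
with just one rival. So one two-paragraph lemma gives all four voter
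results, in closed form and with no exchange argument.

\smallskip\noindent\textbf{Related work.}
The complexity of control was first studied by Bartholdi, Tovey, and
Trick~\cite{BTT92}, and destructive control by Hemaspaandra,
Hemaspaandra, and Rothe~\cite{HHR07}. Two ingredients of our proof come
from this literature on single prongs. Treating a destructive attack one
rival at a time is the method of~\cite{HHR07}, and pushing all rivals
below a target score is standard for plurality control and
bribery~\cite{BTT92,FHH09}. What we add is the exact condition for the
three voter prongs together, and the reduction of the destructive cases
to it. Our Copeland formula is a condensed form of the argument
of~\cite{FHH10}, and rests, as that argument does, on an additivity
observation of Faliszewski et al.~\cite{FHHR09}. Later work has extended
multimode control to further actions and
systems~\cite{ENR21,MNN24}; we know of no earlier simplification of the
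proof of Theorem~\ref{thm:main}. The sources of the ideas used for the
two companion results are given in their own sections.

\smallskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:control}
defines the problems and contains the entire proof of the main theorem.
Sections~\ref{sec:maximin} and~\ref{sec:fpt} treat maximin and
fixed-parameter tractability, and Section~\ref{sec:conclusions}
concludes. No proof relies on an outside result. Theorem numbers cited
from~\cite{FHH10} refer to its arXiv version.

\section{Preliminaries}\label{sec:prelim}

\textbf{Elections.}
An election consists of a set $K$ of candidates and a possibly empty
collection of voters. A ballot is a linear order of the candidates,
except under approval, where it is an arbitrary set of approved
candidates. We write $N(x,y)$ for the number of voters who rank $x$
above $y$.

The \emph{plurality} score of $x$ is the number of voters who rank $x$
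first, and the \emph{approval} score is the number who approve of $x$.
The \emph{maximin} score is $\min_{y\in K-\{x\}}N(x,y)$. For a rational
$\alpha\in[0,1]$, the \emph{Copeland$^\alpha$} score is
$\sum_{y\in K}\pi(x,y)$, where $\pi(x,x)=0$ and, for $y\ne x$,
$\pi(x,y)$ is $1$, $\alpha$, or $0$ according as $N(x,y)$ is greater
than, equal to, or less than $N(y,x)$. In these four systems the
candidates of highest score win. Under \emph{Condorcet}, $x$ wins
exactly if $N(x,y)>N(y,x)$ for all $y\in K-\{x\}$. In all five systems a
lone candidate wins.

\smallskip\noindent\textbf{Computational complexity.}
We write $\|X\|$ for the size of $X$, and $\naturals$ for
$\{0,1,2,\ldots\}$. A problem is in FPT for a parameter $m$ if it can be
solved in time $f(m)$ times a fixed polynomial in the input length. Our
functions $f$ are computable.

\section{Control and Multiprong Control}\label{sec:control}

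\subsection{The Definition}

\begin{definition}[\cite{FHH10}]\label{def:control}
An instance of AC+DC+AV+DV+BV control consists of disjoint candidate
sets $C$ and $A$, disjoint collections $V$ and $W$ of voters with
ballots over $C\cup A$, a candidate $p\in C$, and budgets
$\kac,\kdc,\kav,\kdv,\kbv\in\naturals$. Starting from the election
$(C,V)$, an \emph{attack}
\begin{enumerate}
\item adds at most $\kac$ candidates from $A$ and deletes at most $\kdc$
  from $C-\{p\}$,
\item adds at most $\kav$ voters from $W$ and deletes at most $\kdv$
  from $V$, and then
\item bribes at most $\kbv$ of the participating voters, that is,
  rewrites their ballots at will.
\end{enumerate}
Ballots are restricted to the participating candidates. The
\emph{constructive} problem asks for an attack after which $p$ is the
only winner, and the \emph{destructive} problem asks for one after which
this is not so.
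\end{definition}

A prong left out of a problem's name has budget $0$, and its pool, if it
has one, is empty. AC$_{\rm u}$ denotes AC with $\kac=\|A\|$. A system
is \emph{susceptible} to a type of control if on some instance an attack
achieves a goal that did not already hold. It is \emph{vulnerable} if,
in addition, the problem is in~P.

Susceptibility is immediate in all our cases. Under plurality,
Condorcet, and approval, take two candidates and one voter who favors
just one of them; a bribe exchanges the winner and the loser. Under
Copeland$^\alpha$ and maximin, take one voter with ballot $c>p>e$. Then
$p$ is the only winner among $\{p,e\}$ and loses among $\{c,p,e\}$, so
adding or deleting $c$ changes $p$'s fate. It therefore remains only to
give polynomial-time tests. Each test below also yields a successful
attack when there is one.

\subsection{Combining Vulnerabilities}

\begin{theorem}[{\cite[Theorem~3.7]{FHH10}}]\label{thm:main}
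The following vulnerabilities hold:
\begin{enumerate}
\item[(a)] plurality, to constructive and to destructive AV+DV+BV
  control;
\item[(b)] Condorcet and approval, to destructive AC+AV+DV+BV control;
\item[(c)] Copeland$^\alpha$, for every rational $\alpha\in[0,1]$, to
  destructive AC+DC control.
\end{enumerate}
\end{theorem}

We first prove a lemma that mentions no election system. Suppose voters
are sorted, according to their ballots, into disjoint \emph{piles}: a
favored pile $q$ and a nonempty set $R$ of rival piles. Some ballots may
belong to no pile, but at least one possible ballot belongs to $q$. Let
$s(x)$ be the number of voters of $V$ in pile $x$, let $w$ be the number
of voters of $W$ in pile $q$, and put
\[
  t = s(q)+\min(\kav,w)+\kbv .
\]

\begin{lemma}\label{lem:count}
Let $\varepsilon\in\{0,1\}$, and suppose the piles together hold at
least $\varepsilon$ voters of $V$. Some AV+DV+BV attack makes pile $q$
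exceed every rival pile by at least $\varepsilon$ voters if and only if
\begin{equation}\label{eq:count}
  t\ge\varepsilon \qquad\mbox{and}\qquad
  \sum_{r\in R}\max\bigl(0,\;s(r)-(t-\varepsilon)\bigr)\;\le\;\kdv+\kbv .
\end{equation}
\end{lemma}

\begin{proof}
Consider a successful attack. A voter who ends in pile $q$ started
there, was added there, or was bribed. So $q$ ends with at most $t$
voters, and each rival pile with at most $t-\varepsilon$. Thus
$t\ge\varepsilon$, and at least $s(r)-(t-\varepsilon)$ of the original
voters of each rival pile $r$ were deleted or bribed. This
gives~(\ref{eq:count}).

Conversely, assume~(\ref{eq:count}). Mark
$\max(0,s(r)-(t-\varepsilon))\le s(r)$ voters of $V$ in each rival pile
$r$, and line up all voters of $V$ in rival piles, marked voters first.
Add $\min(\kav,w)$ voters to $q$. Bribe the first $\kbv$ voters in the
line (or all, if there are fewer) to join $q$, and delete the remaining
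marked voters, of whom there are at most $\kdv$. If $\kbv$ voters were
bribed, then $q$ has $t$ voters and each rival pile has at most
$t-\varepsilon$. Otherwise the rival piles are empty, and $q$ holds
every voter of $V$ who was in any pile, hence at least $\varepsilon$
voters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The constructive case of (a).}
If $C=\{p\}$, then $p$ has already won. If $C\neq\{p\}$ and $V$ is
empty, then $p$ can be made the only winner exactly if one can add a
voter who either ranks $p$ first or is then bribed to do so. In all
other cases, sort the voters by their first choice, let $q$ be $p$'s
pile, and apply Lemma~\ref{lem:count} with $\varepsilon=1$.

\smallskip
In the destructive cases, $p$ fails to be the only winner exactly if
some participating candidate $c\ne p$ \emph{catches up} with $p$. This
means that $c$ scores at least as much as $p$ or, under Condorcet, that
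$N(c,p)\ge N(p,c)$. We try each $c$ that can participate, namely each
$c\in C-\{p\}$ and, if $\kac\ge1$, each $c\in A$.

\smallskip
\emph{The destructive case of (a), and (b).}
Form a favored pile $q$ and one rival pile $r$ as follows.
\begin{center}
\begin{tabular}{l|l|l}
 & pile $q$ & pile $r$\\ \hline
plurality & ranks $c$ first & ranks $p$ first\\
Condorcet & ranks $c$ above $p$ & ranks $p$ above $c$\\
approval & approves of $c$ but not $p$ & approves of $p$ but not $c$
\end{tabular}
\end{center}
In each row, $c$ catches up exactly if pile $q$ ends at least as large
as pile $r$. No candidate other than $c$ need be added: In the last two
rows the piles do not depend on who else runs, and in the first row
$A=\emptyset$. By Lemma~\ref{lem:count} with $\varepsilon=0$, candidate
$c$ can catch up if and only if
\begin{equation}\label{eq:destructive}
  s(r)-s(q)\;\le\;\min(\kav,w)+\kdv+2\kbv .
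\end{equation}

\emph{Part (c).}
Put $g(y)=\pi(c,y)-\pi(p,y)$. On a candidate set $K$ containing $c$ and
$p$, the lead of $c$ over $p$ is $\sum_{y\in K}g(y)$. Once $c$ is
present, the attacker may add up to $k=\kac-\|A\cap\{c\}\|$ members of
$A-\{c\}$ and, independently, delete up to $\kdc$ members of
$C-\{p,c\}$. So $c$ can catch up if and only if
\begin{equation}\label{eq:copeland}
  \sum_{y\in C\cup\{c\}}g(y)\;+\;\best_{k}(g,\,A-\{c\})
  \;+\;\best_{\kdc}(-g,\,C-\{p,c\})\;\ge\;0,
\end{equation}
where $\best_j(f,X)$ is the largest sum of $f$ over a set of at most $j$
members of $X$. That is the sum of the $j$ largest terms $\max(0,f(y))$,
$y\in X$ (or of all of them, if there are fewer), and is found by
sorting.

All of these conditions can be evaluated in polynomial time.
\end{proof}

The lemma bribes before it deletes, and this matters in a corner case.
Let $C=\{p,c\}$, let $V$ be one voter who prefers $c$, let $W$ be empty,
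and let $\kdv=\kbv=1$. The plurality procedure as worded
in~\cite{FHH10} deletes the voter, has nobody left to bribe, and
rejects, although one bribe makes $p$ win.

\section{Control in Maximin}\label{sec:maximin}

The vulnerabilities of maximin also combine. The two ideas below,
guessing $p$'s worst opponent and guessing $p$'s final score, are those
of~\cite{FHH10}; we only shorten the verification.

\begin{theorem}[{\cite[Theorems~4.2 and~4.3]{FHH10}}]\label{thm:maximin}
Destructive AC+DC control and constructive AC$_{\rm u}$+DC control are
both vulnerabilities of maximin.
\end{theorem}

\begin{proof}
\emph{Destructive case.}
Candidate $p$ fails to be the only winner among $K$ exactly if there are
$c,e\in K-\{p\}$, possibly equal, such that $c$'s score is at least
$N(p,e)$. This says that $K$ avoids
\[
  X=\{y\in (C\cup A)-\{c\} \mid N(c,y)<N(p,e)\}.
\]
For given $c$ and $e$, an attack can produce such a $K$ only if
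$p,e\notin X$, $\|A\cap\{c,e\}\|\le\kac$, and $\|C\cap X\|\le\kdc$. When
these conditions hold, $K=(C-X)\cup\{c,e\}$ works. We try all pairs
$c,e$.

\emph{Constructive case.}
For $t\in\{0,\ldots,\|V\|\}$, call a set $K\ni p$ \emph{$t$-good} if
every $y\in K-\{p\}$ satisfies
\[
  N(p,y)\ge t \qquad\mbox{and}\qquad N(y,z)<t \mbox{ for some } z\in K-\{y\}.
\]
Then $p$ is the only winner among $K$ exactly if $K$ is $t$-good for
some $t$. Start from $C\cup A$, and repeatedly discard any $y\ne p$ that
violates this condition in the current set. As long as the current set
contains a given $t$-good set, no member of the latter can be discarded.
So the final set $K_t$ is $t$-good and contains every $t$-good set.
Additions are unlimited, so an attack exists if and only if
$\|C-K_t\|\le\kdc$ for some $t$.
\end{proof}

\section{Fixed-Parameter Tractability}\label{sec:fpt}

It is also shown in~\cite{FHH10} that the full five-prong problem is in
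FPT for the parameter $m=\|C\|+\|A\|$, provided that winning can be
expressed by linear inequalities. That proof, like Yang's for
generalized scoring rules~\cite{Yan14}, uses Lenstra's algorithm for
integer programming~\cite{Len83}. Knop, Kouteck\'y, and
Mnich~\cite{KKM18} replace it, for many specific rules, by $n$-fold
integer programming. We observe that neither tool is needed for
membership in FPT, because the voters and budgets affect only the
right-hand side of the program.

\begin{definition}
An anonymous election system is \emph{linearly described} if, given a
candidate set $K$ and $p\in K$, one can compute, in time bounded by a
computable function of $\|K\|$, a Boolean combination of linear
inequalities with integer coefficients with the following property: It
holds at $x\in\naturals^{\|K\|!}$ exactly if $p$ is the only winner
when, for each $i$, precisely $x_i$ voters cast the $i$th linear order
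of $K$.
\end{definition}

Theorem~5.2 of~\cite{FHH10} assumes such a description by a conjunction.
Its destructive counterpart, Corollary~5.3, assumes a conjunction for
``$p$ is a winner,'' and then ``$p$ is a winner and nobody else is'' is
a Boolean combination. Maximin and Copeland$^\alpha$ are linearly
described, since their winners are determined by comparisons among the
linear forms $N(y,z)$. So is Kemeny, whose winners are determined by
comparisons among the linear forms $\sum_{y\succ z}N(y,z)$, one for each
linear order $\succ$. Thus the next theorem contains all the FPT results
of~\cite{FHH10}.

\begin{theorem}\label{thm:fpt}
For every linearly described system, constructive and destructive
AC+DC+AV+DV+BV control are in FPT for the parameter $m$.
\end{theorem}

We solve the relevant programs one binary digit at a time. This is the
classical automaton construction for linear
constraints~\cite{WB95,BC96}; a related halving argument appears
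in~\cite{JR18}.

\begin{lemma}\label{lem:halve}
Let $M$ be an integer $r\times n$ matrix in each row of which the
absolute values sum to at most $D$, and let $b\in\mathbb{Z}^r$. Whether
$Mz\le b$ has a solution $z\in\{0,\ldots,2^L-1\}^n$ can be decided in
time $f(r,n,D)$ times a fixed polynomial in $L$ and the length of $b$,
for a computable $f$.
\end{lemma}

\begin{proof}
For integer vectors, $M(2z'+e)\le\beta$ is equivalent to
$Mz'\le\lfloor(\beta-Me)/2\rfloor$. Compute $B_0=\{b\}$ and
\[
  B_{j+1}=\bigl\{\lfloor(\beta-Me)/2\rfloor \bigm| \beta\in B_j,\ e\in\{0,1\}^n\bigr\}.
\]
By induction on $j\le L$, the system $Mz\le b$ has a solution with
$L$-bit entries exactly if, for some $\beta\in B_j$, the system
$Mz\le\beta$ has one with $(L-j)$-bit entries. So we accept exactly if
$B_L$ contains a nonnegative vector. Also by induction, each vector of
$B_j$ is within $D+1$ of $b/2^j$ in every coordinate, since
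$\frac{D+1}{2}+\frac{D}{2}+\frac12=D+1$. Hence $\|B_j\|\le(2D+3)^r$,
which gives the time bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Try each of the at most $2^m$ candidate sets $K$ that the budgets allow.
Take the formula for $K$ and $p$, negate it in the destructive case, put
it in disjunctive normal form, and try each disjunct. Over the integers,
a disjunct is a system of nonstrict linear inequalities.

Let $v,w\in\naturals^{\|K\|!}$ count the ballots of $V$ and $W$,
restricted to $K$. Let unknown vectors $a,d,o,u\in\naturals^{\|K\|!}$
count the ballots added, the ballots deleted, and the old and new
ballots of the bribed voters. Writing $|\cdot|$ for the sum of the
entries, an attack is described by
\[
  a\le w,\quad d\le v,\quad o\le v+a-d,\quad
  |a|\le\kav,\quad |d|\le\kdv,\quad |o|=|u|\le\kbv ,
\]
and we require the disjunct to hold at $x=v+a-d-o+u$. Moving $v$, $w$,
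and the budgets to the right gives a system $Mz\le b$ in $z=(a,d,o,u)$,
where the dimensions and entries of $M$ are bounded by a computable
function of $m$. No entry of a solution exceeds $\|V\|+\|W\|$, so
Lemma~\ref{lem:halve} applies with
$L=\lceil\log_2(\|V\|+\|W\|+1)\rceil$.
\end{proof}

The digits $e$ along an accepting computation spell out an attack. The
proof works equally well when the number of voters with each ballot is
given in binary. The dependence on $m$ is very large, and we claim no
improvement in running time over~\cite{KKM18}.

\section{Conclusions}\label{sec:conclusions}

The main theorem of~\cite{FHH10} comes down to two criteria. For attacks
on the voters, the criterion is~(\ref{eq:count}), whose one-rival case
is~(\ref{eq:destructive}). For attacks on the candidates of a Copeland
election, it is~(\ref{eq:copeland}). The first of these also shows why
the voter prongs combine so well. Apart from degenerate instances, the
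three budgets matter only through two numbers: the votes the favored
side can gain, $\min(\kav,w)+\kbv$, and the votes its rivals can be made
to lose, $\kdv+\kbv$. A bribe counts once in each.

Our argument uses the fact that all voters in a pile are
interchangeable. It would be interesting to know which priced or
weighted multiprong problems have criteria of comparable simplicity.

\end{document}
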